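\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=23cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\B}{\{0,1\}}

\title{A short proof of the synchronization theorem for and-or-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean network $f:\B^n\to\B^n$ can be read as an automaton over the alphabet $[n]$, in which the letter $i$ replaces $x_i$ by $f_i(x)$. Aracena, Richard and Salinas proved that this automaton has a synchronizing word of length at most $10(\sqrt5+1)^n$ whenever $f$ is an and-or-net whose signed interaction digraph is strongly connected, has no positive cycles and is not a cycle. We give a short, self-contained proof, in which the central induction of the original argument is replaced by a count of frustrated arcs in a spanning tree. The proof lowers the bound to $O(n^32^n)$, and the same count settles a conjecture of these authors on the size of attractors.
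\end{abstract}

\section{Introduction}

A \emph{Boolean network} (BN) with $n$ components is a map
\[
f:\B^n\to\B^n,\qquad x\mapsto (f_1(x),\dots,f_n(x)).
\]
Such maps have long served as models of gene regulation \cite{K69,T73}. The dependencies between components are recorded in a signed digraph $G$ on $[n]=\{1,\dots,n\}$, which has a positive (negative) arc from $j$ to $i$ when raising $x_j$ can raise (lower) $f_i(x)$. One calls $G$ the \emph{signed interaction digraph} of $f$, and $f$ a BN \emph{on} $G$. If each $f_i$ is a conjunction or a disjunction of literals, then $f$ is an \emph{and-or-net}.

\medskip
In the asynchronous dynamics, components are updated one at a time. Write $f^i(x)$ for the result of replacing $x_i$ by $f_i(x)$ in $x$, and put $f^w=f^{i_\ell}\circ\dots\circ f^{i_1}$ for a word $w=i_1,\dots,i_\ell$. If $f^w$ is constant, then both $w$ and $f$ are called \emph{synchronizing}. The study of such words was suggested in \cite{AGRS20}. \v{C}ern\'y's conjecture (see \cite{S26}) would give every synchronizing BN such a word of length at most $(2^n-1)^2$. Our subject is the following theorem.

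\begin{theorem}[Aracena, Richard and Salinas \cite{ARS23}]\label{thm:main}
Suppose that $G$ is a signed digraph on $[n]$ which is strongly connected and has no positive cycles. If $G$ is a cycle, then no BN on $G$ is synchronizing. Otherwise, each and-or-net on $G$ is synchronized by some word of length at most $10(\sqrt5+1)^n$.
\end{theorem}

The proof in \cite{ARS23}, the only one we know of, flips a prescribed component, then synchronizes one component, then two configurations, and finally all of them. The first step is the hardest. It is an induction on subnetworks, which destroys strong connectivity, and so the whole proof is carried out in a larger class of \emph{homogenous} digraphs. It also needs canalizing words, sign switches and estimates on Fibonacci numbers.

\medskip
We keep the four steps but need none of these tools, because of two observations which together form Lemma~\ref{lem:flip}. First, flipping requires no strategy. Some vertex always has all its inputs against it, and if such vertices are flipped in any order, then every vertex is flipped within $n(n+1)/2$ moves. Second, these moves remain legal in every subgraph without sources, since the missing vertices can be given imaginary states. Hence, when we later delete vertices, the only property of the digraph that we must preserve is the absence of sources. We obtain a sharper form of the second case of Theorem~\ref{thm:main}. Let
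\[
g(n)=\sum_{t=1}^n t(t+3)=\frac{n(n+1)(n+5)}{3}.
\]

\begin{theorem}\label{thm:sharp}
If $G$ is as in Theorem~\ref{thm:main} and is not a cycle, then each and-or-net on $G$ is synchronized by some word of length at most $g(n)(2^n-1)$.
\end{theorem}

Several ingredients are borrowed. The use of two in-neighbors in Lemma~\ref{lem:vertex} comes from \cite[Lemma~7]{ARS23}. The plan of Lemma~\ref{lem:pair}, which is to delete a vertex after running once or twice around the cycles that it controls, comes from \cite[Lemma~9]{ARS23}. Both arguments are given here in full, in a shorter form. Frustrated arcs are a standard notion, see \cite{NS18}. Our way of counting them resembles the counting of tokens along paths in marked graphs \cite{CHEP71}, except that here two tokens on the same arc cancel. No outside result is used in the proofs.

\medskip
Section~\ref{sec:prelim} fixes the terminology and Section~\ref{sec:proof} proves both theorems. Section~\ref{sec:conclu} contains the application to attractors.

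\section{Preliminaries}\label{sec:prelim}

\subsection{Signed digraphs}

Paths and cycles are directed and do not repeat vertices. A single vertex is a path, and a loop is a cycle. A path or cycle is \emph{positive} if it has an even number of negative arcs, and \emph{negative} otherwise. A \emph{source} is a vertex that no arc enters. We write $H\setminus i$ for the result of deleting the vertex $i$ from $H$.

\medskip
If $G$ is strongly connected and has no positive cycles, then it has at most one arc from $j$ to $i$, since two arcs of opposite signs would close a path from $i$ to $j$ into cycles of opposite signs. So, in $G$ and its subgraphs, the in-degree of a vertex is the number of its in-neighbors.

\subsection{Configurations and words}

A \emph{configuration} $x$ gives each vertex $i$ a \emph{state} $x_i\in\B$. To \emph{flip} $i$ is to change its state. In $x$, an arc from $j$ to $i$ \emph{carries} the value $x_j$ if it is positive, and $1-x_j$ if it is negative. The arc is \emph{satisfied} if it carries $x_i$, and \emph{frustrated} otherwise. A path or cycle is satisfied if all its arcs are. A vertex is \emph{unstable} if all the arcs entering it are frustrated.

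\medskip
Along a satisfied path or cycle, the state changes exactly at the negative arcs. This has two consequences.
\begin{itemize}
\item[(A)] If a path is satisfied in two configurations, then they agree at all its vertices or at none.
\item[(B)] A satisfied cycle is positive. So, in the absence of positive cycles, an arc that closes a satisfied path into a cycle is frustrated.
\end{itemize}

We often build a word piece by piece, applying each piece to both members of a pair $x,y$. The names $x$ and $y$ then refer to the current configurations. A word $w$ \emph{merges} $x$ and $y$ if $f^w(x)=f^w(y)$.

\subsection{Boolean networks}

Let $f$ be a BN on a signed digraph $H$. The next fact is well known \cite[Proposition~2]{ARS23}.
\begin{itemize}
\item[(C)] If $i$ is not a source and all the arcs entering $i$ carry $a$ in $x$, then $f_i(x)=a$.
\end{itemize}
Indeed, let $a=1$, the other case being symmetric. In any configuration, resetting a component $j$ to $x_j$ cannot lower $f_i$. So $f_i$ attains its maximum at $x$, and this maximum is $1$ since $f_i$ is not constant. In particular, updating a vertex of in-degree one gives it the value carried by its entering arc.

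\medskip
Now let $f$ be an and-or-net. A configuration $d$ is \emph{dominant} for $f$ if, for all $i$ and $x$,
\[
f_i(x)=d_i\quad\Longleftrightarrow\quad\text{some arc entering $i$ carries $d_i$ in $x$.}
\]
We get one by taking $d_i=0$ for conjunctions and $d_i=1$ for disjunctions. At a vertex $i$ of in-degree one, either value of $d_i$ may be chosen.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section, $G$ is a strongly connected signed digraph on $[n]$ without positive cycles, and $H$ is any subgraph of $G$ with $m\geq1$ vertices and no sources.

\subsection{Initial cycles}

A cycle of $H$ is \emph{initial} if all its vertices have in-degree one in $H$. Distinct initial cycles are vertex-disjoint.

\begin{lemma}\label{lem:cycle}
Let $f$ be a BN on $H$, let $C$ be an initial cycle of $H$ and let $w$ be a word. If $x$ and $y$ agree everywhere on $C$, or differ everywhere on $C$, then so do $f^w(x)$ and $f^w(y)$.
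\end{lemma}

\begin{proof}
When a vertex of $C$ is updated, its two new states agree if and only if the two states of its predecessor on $C$ agree.
\end{proof}

Taking $C=H=G$ and two opposite configurations gives the first case of Theorem~\ref{thm:main}.

\subsection{Flipping a vertex}

The following lemma is the heart of the proof. It is a statement about $H$, but we prove it by flipping vertices in the whole of $G$.

\begin{lemma}\label{lem:flip}
Let $f$ be a BN on $H$, let $x$ be a configuration, let $r$ be a vertex of $H$ and let $a\in\B$. There is a word $w$ of length at most $m(m+1)/2$ such that:
\begin{itemize}
\item when $w$ is applied to $x$, each letter flips the corresponding vertex;
\item in $f^w(x)$, the state of $r$ is $1-a$ and all the arcs of $H$ entering $r$ carry $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be a spanning out-tree of $G$ with root $r$. Going down $T$, extend $x$ to $G$ so that the arc of $T$ entering each vertex outside $H$ is satisfied. By (B), the arcs satisfied in any configuration form an acyclic digraph, so $G$ always has an unstable vertex. Run the following procedure in $G$.
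\begin{quote}
\emph{If $r$ is unstable and has state $1-a$, stop. Otherwise, flip any unstable vertex and repeat.}
\end{quote}
Call a vertex $v\neq r$ \emph{marked} if the arc of $T$ entering it is frustrated, and call $r$ marked if its state is $a$. Let $c(v)$ be the number of marked vertices on the path of $T$ from $r$ to $v$, ends included.

\medskip
The procedure flips only marked vertices. Flipping $v$ removes the mark of $v$, and the only other marks affected are those of its children. A path of $T$ starting at $r$ contains at most one child of $v$, and if it contains one then it contains $v$. Hence $c(v)$ drops by one and no value of $c$ increases. So the procedure stops, and the number of flips of each vertex $v$ is at most the initial value of $c(v)$.

\medskip
Initially, all the marked vertices lie in $H$. Thus, if the vertices of $H$ are listed by non-decreasing depth in $T$, then the $k$th one starts with $c\leq k$. The word $w$ that records the successive flips of vertices of $H$ therefore has length at most $1+\dots+m$. A vertex of $H$ which is unstable in $G$ is unstable in $H$, so by (C) updating it with $f$ does flip it. Hence $f^w(x)$ is the restriction to $H$ of the final configuration, and $w$ has both properties.
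\end{proof}

\subsection{Synchronizing a vertex}

We next look for a vertex $i$ that has no influence on the others while it is in its dominant state, and we bring two configurations to within one update of both giving $i$ that state. The last update is withheld because the influence of $i$ will be needed once more.

\begin{lemma}\label{lem:vertex}
Suppose that $H$ has a vertex of in-degree at least two, and let $f$ be an and-or-net on $H$. There are a dominant configuration $d$ and a vertex $i$ with the following properties.
\begin{itemize}
\item[(i)] Every arc leaving $i$ is frustrated in $d$ and enters a vertex of in-degree at least two.
\item[(ii)] Every pair of configurations is sent, by some word of length less than $m(m+3)$, to a pair $x,y$ which is \emph{ready}, meaning that $f_i(x)=f_i(y)=d_i$ but $(x_i,y_i)\neq(d_i,d_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the pairs $(d,P)$ in which $d$ is dominant and $P$ is a path, satisfied in $d$, whose first vertex has in-degree at least two. Choose one with $P$ as long as possible, and let $i$ be the last vertex of $P$.

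\medskip
For (i), take an arc from $i$ to a vertex $k$. If $k$ is on $P$, then the arc is frustrated by (B), and $k$ has in-degree at least two because it is the first vertex of $P$ or is also entered by an arc of $P$. If $k$ is not on $P$, then the arc is frustrated, since otherwise it would extend $P$. Moreover, if $k$ had in-degree one, we could change $d_k$ and then extend $P$. This proves (i).

\medskip
For (ii), let $r$ be the last vertex of $P$ of in-degree at least two, and let $Q$ be the part of $P$ from $r$ to $i$. Let $q$ be the word, possibly empty, that lists in order the vertices of $Q$ after $r$. These have in-degree one, so applying $q$ to any configuration makes $Q$ satisfied. We act on a given pair $x,y$ in three stages.
\begin{enumerate}
\item Apply the word given by Lemma~\ref{lem:flip} for $x$, $r$ and $a=d_r$, and then apply $q$. Now $x_r\neq d_r$, so $x_i\neq d_i$ by (A). All the arcs entering $r$ still carry $d_r$ in $x$: those starting on $Q$ are frustrated by (B), and the others are not affected by $q$.

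\item Take the word given by Lemma~\ref{lem:flip} for the current $y$, with $r$ and $a=d_r$. Apply its shortest prefix, possibly empty, after which some arc entering $r$ carries $d_r$ in $y$. Since each letter flips a vertex in $y$, only the last letter of this prefix can be an in-neighbor of $r$. As $r$ has at least two in-neighbors, some arc entering $r$ still carries $d_r$ in $x$. Thus $f_r(x)=f_r(y)=d_r$.

\item Apply $r$ and then $q$. By (A), we now have $x_i=y_i=d_i$.
\end{enumerate}
These stages use at most $m(m+1)+2(m-1)+1<m(m+3)$ letters. The equality $(x_i,y_i)=(d_i,d_i)$ fails after the first stage and holds after the third. So some letter, necessarily $i$, turns it from false to true, and just before that letter the pair is ready. This proves (ii).
\end{proof}

\subsection{Synchronizing two configurations}

We now hold $i$ in state $d_i$ and continue in $H\setminus i$. The one obstacle is that $H\setminus i$ may have new initial cycles. In view of Lemma~\ref{lem:cycle}, we create an agreement on each of them before updating $i$.

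\begin{lemma}\label{lem:pair}
Let $f$ be an and-or-net on $H$, and let $I$ be the set of vertices on the initial cycles of $H$. Any two configurations $x,y$ that agree on $I$ are merged by a word of length at most $g(m)-3|I|$.
\end{lemma}

\begin{proof}
We use induction on $m$. Suppose first that all in-degrees are one, as happens when $m=1$. Then every vertex is reachable from $I$, and updating the vertices outside $I$ in order of distance from $I$ merges $x$ and $y$. This takes at most $m$ letters, which is within the bound since $g(m)\geq 4m$.

\medskip
Otherwise, take $d$ and $i$ from Lemma~\ref{lem:vertex}. By (i), $H\setminus i$ has no sources, and $i$ lies on no initial cycle of $H$. So the initial cycles of $H$ remain initial cycles of $H\setminus i$. Call the other initial cycles of $H\setminus i$ \emph{new}, and let $J$ be the set of their vertices. Let $h$ be the and-or-net on $H\setminus i$ for which the restriction of $d$ is dominant. Since the arcs leaving $i$ are frustrated in $d$, we have the following.

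\bigskip\noindent
(1) \emph{While $i$ has state $d_i$, the networks $f$ and $h$ update the other vertices in the same way. While $i$ has state $1-d_i$, any arc from $i$ to a vertex $k\neq i$ carries $d_k$, so updating $k$ satisfies this arc.}

\bigskip
Using (ii), make the pair ready, say with $x_i\neq d_i$. On each new cycle $C$, choose a vertex $j_C$, taking an in-neighbor of $i$ if $C$ contains one. Let $u_C$ be the word that goes once around $C$, starting at the successor of $j_C$ and ending at $j_C$.

\bigskip\noindent
(2) \emph{One of the words $u_C$ and $u_Cu_C$ makes $x$ and $y$ agree at $j_C$ and leaves the pair ready.}

\medskip\noindent
Write $j=j_C$. Since $C$ is new, it contains an out-neighbor of $i$. Let $k$ be the last one in $u_C$, and let $R$ be the path that goes from $i$ to $k$ and then along $C$ to $j$. The vertices of $R$ after $k$ have in-degree one in $H$. So, by (1), $R$ is satisfied in $x$ after each application of $u_C$. In particular, $x_j$ has the same value after one application as after two. If $y_i=x_i$, then $u_C$ makes $R$ satisfied in $y$ too, and $x_j=y_j$ by (A). If instead $y_i=d_i$, then by (1) each application of $u_C$ flips $y_j$, because $C$ is a negative initial cycle of $H\setminus i$. In both cases, one or two applications give $x_j=y_j$.

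The states of $i$ have not changed. If $j$ is not an in-neighbor of $i$, then no vertex of $C$ is, so $f_i(x)$ and $f_i(y)$ have not changed either. Otherwise, the arc from $j$ to $i$ closes $R$, so it is frustrated in $x$ by (B). It thus carries $d_i$ in $x$, hence also in $y$, and again $f_i(x)=f_i(y)=d_i$. This proves (2).

\bigskip
Apply (2) to the new cycles in turn. As they are disjoint, $x$ and $y$ then agree at every $j_C$. Apply the letter $i$, so that $x_i=y_i=d_i$. From now on $i$ is not updated, and by (1) the other vertices follow $h$. One more application of each $u_C$ spreads the agreement from $j_C$ to all of $C$. The agreement on $I$ has been kept throughout, by Lemma~\ref{lem:cycle}.

\medskip
After at most $m(m+3)+3|J|$ letters, $x$ and $y$ thus agree at $i$ and on all the initial cycles of $H\setminus i$. By the induction hypothesis for $h$, at most $g(m-1)-3|I|-3|J|$ further letters, all different from $i$, merge them. The total is at most $g(m)-3|I|$.
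\end{proof}

\subsection{Global synchronization}

We finish by merging configurations two at a time, following \v{C}ern\'y \cite{C64}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
The case of a cycle was settled by Lemma~\ref{lem:cycle}, so suppose that $G$ is not a cycle, and let $f$ be an and-or-net on $G$. If $G$ has no arc, then $n=1$ and $f$ is constant, so one letter suffices. Otherwise, by strong connectivity, $G$ has no sources and no initial cycles. By Lemma~\ref{lem:pair} with $H=G$, any set of two or more configurations is mapped onto a smaller set by a word of length at most $g(n)$. Starting from $\B^n$, at most $2^n-1$ such words lead to a single configuration. This proves Theorem~\ref{thm:sharp}.

\medskip
It remains to compare the bounds. For $n=1,\dots,5$ the values of $g(n)$ are $4,14,32,60,100$, each less than $10\cdot1.6^n$. For $n\geq5$,
\[
\frac{g(n+1)}{g(n)}=\Big(1+\frac2n\Big)\Big(1+\frac1{n+5}\Big)\leq 1.4\cdot1.1<1.6.
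\]
Hence $g(n)2^n<10\cdot3.2^n<10(\sqrt5+1)^n$ for every $n\geq 1$, and Theorem~\ref{thm:main} follows.
\end{proof}

\section{Concluding remarks}\label{sec:conclu}

Lemma~\ref{lem:flip} is not restricted to and-or-nets. With $H=G$ and $a=x_r$, it shows that any component of any BN on $G$ can be flipped by a word of length at most $n(n+1)/2$, provided that $G$ has an arc. The corresponding bounds in \cite{ARS23} are exponential. Its proof also gives the following statement about \emph{attractors}, the minimal non-empty sets of configurations closed under every $f^i$. In \cite[Remark~1]{ARS23}, the lower bound $n+1$ is proved and $2n$ is conjectured.

\begin{proposition}
Let $G$ be a strongly connected signed digraph on $[n]$ with at least one arc and no positive cycles. Every attractor of a BN on $G$ has at least $2n$ configurations.
\end{proposition}

\begin{proof}
Start in the attractor and flip unstable vertices until a configuration repeats. By (C), this produces a cyclic sequence of distinct configurations inside the attractor. If some vertex $r$ kept a constant state $a$ along it, then going around it forever would be an endless run of the procedure in the proof of Lemma~\ref{lem:flip}, with $H=G$. So every vertex is flipped along the sequence, and it is flipped at least twice since it returns to its first state.
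\end{proof}

The bound is attained when $G$ is a negative cycle, by the $2n$ configurations with exactly one frustrated arc.

\medskip
We have not reproved the extension of Theorem~\ref{thm:main} to homogenous digraphs \cite[Theorem~4]{ARS23}. Lemma~\ref{lem:pair} gives a different extension, to the subgraphs of $G$ without sources or initial cycles. Finally, two configurations are now merged by a word of cubic length, so the exponential factor in Theorem~\ref{thm:sharp} comes only from merging them two at a time. We do not know whether a synchronizing word of polynomial length always exists.

\end{document}
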